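\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cond}[Thm]{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Ar}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[An Area Law for Black Hole Horizons]{A Strict Area Law for the Fermionic Entanglement Entropy of Black Hole Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the entanglement entropy of the regularized Dirac field outside a black hole, for every R\'enyi index $\kappa>0$. With all angular momentum modes occupied, the entropy is finite and obeys an area law without logarithmic factor, uniformly up to the horizon. The coefficient is computed and shown to be positive. The result covers the Schwarzschild and the non-extreme Kerr--Newman geometries, in vacuum and thermal states. For a single mode, the logarithmic law of Finster and Lottner is extended from $\kappa>2/3$ to all $\kappa>0$.
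\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In black hole thermodynamics, the entropy of a black hole is proportional to the area of its horizon. A long-standing proposal relates this entropy to the entanglement of quantum fields across the horizon~\cite{BKLS,Sre,Sol}. Finster and Lottner~\cite{FL} made this precise for the Dirac vacuum in the Schwarzschild geometry, regularized on a length scale $\eps$. They fix one angular momentum mode and move a shell to the horizon. For R\'enyi indices $\kappa>2/3$, they prove that the entropy of the shell diverges like $\log(1/\eps)$, with a coefficient independent of the mode. Since the sum over the modes is then infinite, they occupy only finitely many. Assuming that their number is of the order $M^2/\eps^2$, they arrive at a logarithmically enhanced area law. Smaller indices, other black holes and thermal states are left open.

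Here we treat these cases. Above all, we dispense with the cutoff in the angular momentum, so that the area law is derived without an assumption on the number of modes.

We first describe the setting. Let $H$ be the Dirac Hamiltonian. An \emph{occupation function} is a Borel function $n:\R\to[0,1]$ such that $n-\chi_{(-\infty,0)}$ decays faster than any power. The \emph{vacuum} is $n=\chi_{(-\infty,0)}$, and the Fermi--Dirac distributions give the thermal states. We consider the quasi-free state with reduced one-particle density operator
\begin{equation}\label{A}
A=n(H)\,e^{-\eps|H|}\,.
\end{equation}
For the vacuum, this is the regularization used in~\cite{FL}. The R\'enyi entropy functions are
\[ \eta_\kappa(t)=\frac{\log(t^\kappa+(1-t)^\kappa)}{1-\kappa}\,,\qquad \eta_1(t)=-t\log t-(1-t)\log(1-t) \]
on $(0,1)$, extended by zero. For an orthogonal projection $P$ we introduce the entropic difference operator, and for a spatial region $\Lambda$ the \emph{entanglement entropy},
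\[ D(A,P;f)=Pf(PAP)P-Pf(A)P\,,\qquad S_\kappa(\eps,\Lambda)=\tr D(A,\chi_\Lambda;\eta_\kappa)\,. \]
In all theorems, $\kappa>0$ and $n$ are arbitrary unless stated otherwise, and it is part of the claim that this operator is trace class.

In the Regge--Wheeler coordinate $u$, the horizon is at $u=-\infty$, and each angular mode is governed by an operator of the following form.

\begin{Thm}[One angular mode]\label{thm1}
Let $H=-i\sigma_3\partial_u+V(u)$ on $L^2(\R,\C^2)$, where $V$ is Hermitian, smooth and bounded together with all its derivatives. Let $\rho>0$ and $\mathcal K=(u_0-\rho,u_0)$. Then
\[ \lim_{\eps\searrow0}\frac{S_\kappa(\eps,\mathcal K)}{\log(1/\eps)}=\frac16\,\frac{\kappa+1}{\kappa}\qquad\text{uniformly in }u_0\in\R\,. \]
If $n$ is the vacuum and $V(u)\to0$ as $u\to-\infty$, then $\lim_{u_0\to-\infty}S_\kappa(\eps,\mathcal K)$ exists for every $\eps>0$ and equals the entropy for $V=0$.
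\end{Thm}

This extends~\cite[Theorem~1.1]{FL} to all $\kappa>0$ and shows that the limits can be taken in any order. The value $(\kappa+1)/(12\kappa)$ displayed there is the share of one endpoint of $\mathcal K$; the full trace is twice as large (see~\cite[Corollary~5.10 and Section~7]{FL}).

Our main result concerns the sum over all modes. Its coefficient is defined by
\begin{equation}\label{M}
\MM_\kappa=\MM(\eta_\kappa)\,,\qquad \MM(f)=\frac1{2\pi^3}\int_0^\infty\nu(y)\,\big(F_f(y)-e^{-y}F_f(0)\big)\,dy\,,
\end{equation}
where $F_f(y)=\int_y^\infty(z-y)f(e^{-z})\,dz$ and
\begin{equation}\label{nu}
\nu(y)=\frac1{1-e^{-y}}+2\int_{-1}^\infty\frac{B(yv)}{2+v}\,dv\,,\qquad B(x)=\frac1x-\frac1{e^x-1}\,.
\end{equation}

\begin{Thm}[Area law]\label{thm2}
For every $\kappa>0$ one has $0<\MM_\kappa<\infty$. Let $H$ be the full Dirac Hamiltonian of mass $m\ge0$ outside a Schwarzschild black hole of mass $M$, and set $\Ar(u)=4\pi r^2/(1-2M/r)$ with $r=r(u)$. Then, as $\eps\searrow0$:
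\begin{itemize}
\item[(i)] For the shell $\Lambda=(u_0-\rho,u_0)\times S^2$, uniformly in $u_0\in\R$,
\[ S_\kappa(\eps,\Lambda)=\big(\MM_\kappa+o(1)\big)\,\frac{\Ar(u_0-\rho)+\Ar(u_0)}{\eps^2}\,. \]
\item[(ii)] For the vacuum with $m>0$ and the whole exterior $\Lambda=(u_0,\infty)\times S^2$ of a sphere, uniformly for $u_0$ bounded above,
\[ S_\kappa(\eps,\Lambda)=\big(\MM_\kappa+o(1)\big)\,\frac{\Ar(u_0)}{\eps^2}\,. \]
\end{itemize}
\end{Thm}

An observer at rest at radius $r$ measures the regularization length $\eps\sqrt{1-2M/r}$. Thus the entropy is $\MM_\kappa$ times the area in units of the local regularization length, and no logarithm appears. This does not conflict with~\cite{FL}, where a fixed set of modes is followed to the horizon. The divergence of the full sum in that limit is exactly the red shift factor in $\Ar(u_0)$.

Spherical symmetry is not needed. The terms in the next theorem are defined in Section~\ref{secH}.

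\begin{Thm}[General geometries]\label{thm3}\mbox{}
\begin{itemize}
\item[(i)] In a static spacetime with lapse $N$, let $\Lambda$ be a relatively compact spatial region with smooth non-empty boundary and area element $d\mu$. Then
\[ \lim_{\eps\searrow0}\eps^2S_\kappa(\eps,\Lambda)=\MM_\kappa\int_{\partial\Lambda}N^{-2}\,d\mu\,. \]
\item[(ii)] In a stationary spacetime, let $\mathcal S$ be a non-degenerate horizon of area $|\mathcal S|$ and surface gravity $g_0$, and let $\ell$ be the proper distance from $\mathcal S$. There is $\ell_*>0$ such that for $\Lambda=\{\ell_1<\ell<\ell_2\}$ with $2\ell_1\le\ell_2\le\ell_*$,
\[ S_\kappa(\eps,\Lambda)=\big(\MM_\kappa+o(1)\big)\,\frac{|\mathcal S|}{g_0^2\,\eps^2}\Big(\frac1{\ell_1^2}+\frac1{\ell_2^2}\Big)\qquad\text{as }\eps+\ell_1\searrow0\,, \]
uniformly in $\ell_2$. This applies to every non-extreme Kerr--Newman black hole, with $H$ generating the Killing flow that is null on the horizon.
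\end{itemize}
\end{Thm}

We now comment on earlier work. In four-dimensional Minkowski space, the area law is due to Finster, Lottner and Sobolev~\cite{FLS}, who prove positivity of the coefficient for $\kappa<2$. By Theorem~\ref{thm3}(i), their coefficient for the exponential cutoff equals~\eqref{M}. It is therefore positive also for $\kappa>2$, where $\eta_\kappa$ is not concave. Theorem~\ref{thm1} for the vacuum and a constant mass term is contained in~\cite{FLMM}. Trace expansions for smooth symbols and smooth test functions go back to Widom~\cite{W85}. Schr\"odinger operators with a Fermi surface are studied in~\cite{MS,DL,MZ}. The scaling $\ell_1^{-2}$ is familiar from the brick wall model~\cite{tH}, and the optical metric used below is a standard tool in that literature~\cite{Sol}.

As in~\cite{LSS,FL,FLS}, we pass from polynomials to $\eta_\kappa$ with an inequality of Sobolev~\cite{Sob}. In place of separation of variables, we use elliptic estimates and finite propagation speed in the manner of~\cite{CGT}. These estimates are uniform because the optical metric has bounded geometry up to the horizon. The coefficient is computed by writing the half-space problem in the light-front momentum~\cite{Dir}, where it becomes scalar.

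The paper is organized as follows. Section~\ref{secprelim} collects the preliminaries, and Section~\ref{secreg} provides Schatten estimates for $A$. The half-space problem is solved in Section~\ref{seclim} and compared with the curved problem in Section~\ref{secerr}. The theorems are proved in Section~\ref{secproof}, followed by an outlook in Section~\ref{secout}. Positivity of $\MM_\kappa$ is shown in Appendix~\ref{app}.

\medskip\noindent{\bf Units and notational conventions.}
We set $\hbar=c=1$ and fix a unit of length. We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $n$, on the exponents involved and on the constants in Condition~\ref{cond}, but not on $\eps$. Throughout, $P=\chi_\Lambda$ and $Q=1-P$.

\section{Preliminaries}\label{secprelim}
\subsection{The Dirac Hamiltonian in Stationary Spacetimes}\label{secH}
We consider spin manifolds $\R\times X$ with metric
\[ ds^2=N^2\Big(dt^2-h_{ij}\,(dx^i+\beta^idt)(dx^j+\beta^jdt)\Big)\,, \]
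where the lapse $N>0$, the shift $\beta$ and the \emph{optical metric} $h$ are smooth and independent of $t$. The spatial metric is $N^2h$, and the spacetime is \emph{static} if $\beta=0$. A smooth, time-independent electromagnetic potential is allowed.

Multiplication by $N^{3/2}$ identifies the one-particle Hilbert space with the $L^2$-spinors on $(X,h)$, and it commutes with $P$. By conformal covariance, it removes the factor $N^2$ from the metric and replaces the mass by $mN$. Hence, in a time-independent $h$-orthonormal frame $(e_a)$,
\begin{equation}\label{H}
H=-i\big(\alpha^ae_a^j-\beta^j\big)\partial_j+mN\gamma^0+Z\,.
\end{equation}
Here $\alpha^a,\gamma^0$ are the Dirac matrices, and the matrix $Z$ is a smooth function of the frame, of $\beta$, of their first derivatives and of the potential. We fix a self-adjoint extension of $H$ from $C_0^\infty$. In the black hole exteriors considered here it is unique~\cite{Ch}.

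We call $\mathcal S$ a \emph{non-degenerate horizon} if it can be attached to $X$ as a compact boundary in such a way that $N^2h$ extends to a smooth Riemannian metric, that $N$, $\beta$ and the potential extend smoothly, and that
\[ N=g_0\,\ell+O(\ell^2)\,,\qquad\beta=O(\ell^2) \]
for a constant $g_0>0$. Here $\ell$ is the distance from $\mathcal S$ in the metric $N^2h$.

In the Schwarzschild geometry,
\begin{equation}\label{schw}
N=\sqrt{1-2M/r}\,,\qquad h=du^2+w^{-2}d\Omega^2\,,\qquad w=N/r\,.
\end{equation}
Since $\partial_u=N^2\partial_r$, $\partial_uN=MN/r^2$ and $\partial_u\log w=3M/r^2-1/r$, the functions $N$, $w$ and $\partial_u\log w$ are bounded with all their $u$-derivatives. By~\cite[Section~2.3]{FL}, the mode with angular eigenvalue $\lambda$ is unitarily equivalent, by a constant matrix, to $-i\sigma_3\partial_u+mN\sigma_1+\lambda w\sigma_2$. So Theorem~\ref{thm1} applies to it.

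\subsection{A Uniformity Condition}
Let $(X,h)$ be a Riemannian manifold of dimension $d\in\{1,3\}$. Let $H$ be a self-adjoint extension of a symmetric first order differential operator on a Hermitian bundle of rank $d+1$. Let $\Lambda\subset X$ be open with compact smooth boundary of $h$-area $\Ar>0$ (the number of boundary points if $d=1$).

\begin{Cond}\label{cond}
There are positive constants $c_0,C_0,C_1,\dots$ with the following properties.
\begin{itemize}
\item[(a)] Every $x\in\overline\Lambda$ is the center of a chart $\{|z|<c_0\}$ in which $h_{ij}(0)=\delta_{ij}$, $C_0^{-1}\le h\le C_0$ and $\|h\|_{C^k}\le C_k$. If $x\in\partial\Lambda$, then $\Lambda=\{z_1>0\}$ in this chart.
\item[(b)] After a unitary trivialization and multiplication of the sections by $(\det h)^{1/4}$, we have $H=-ia^j(z)\partial_j+a^0(z)$ in this chart. The coefficients have $C^k$-norms at most $C_k$, and $|a^j\xi_jv|\ge C_0^{-1}|\xi||v|$. If $d=3$, then $a^j(0)=\alpha^j-\beta^j(x)$ for a vector field $\beta$.
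\item[(c)] $\vol_h(\Lambda)\le C_0\,\Ar$.
\end{itemize}
\end{Cond}

By (a), there is $c_1>0$ depending only on the constants such that metric balls of radius $2c_1$ lie in the charts and $\partial\Lambda$ has a tubular neighborhood of width $c_1$. In the normal coordinates $(y,s)$, where $y\in\partial\Lambda$ and $s$ is the signed distance, the volume element is $(1+O(|s|))\,dy\,ds$. Choosing maximal separated sets and comparing volumes, we obtain for $E\ge1$ the following bounds on the number of balls of radius $c_1/E$, centered in $\overline\Lambda$, needed for a covering:
\begin{equation}\label{cover}
\lesssim E^d\Ar\ \text{ for }\overline\Lambda\,,\qquad\lesssim\delta E^d\Ar\ \text{ for }\{x\in\Lambda:\dist(x,\partial\Lambda)\le\delta\},\quad\delta\ge1/E\,.
\end{equation}

\subsection{Functional Analytic Tools}
We denote the Schatten (quasi-)norms by $\|\cdot\|_p$. For $0<p\le1$, the functional $\|\cdot\|_p^p$ is subadditive~\cite[Chapter~11]{BS}. Moreover, for $0<q<p$,
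\begin{equation}\label{interp}
\|T\|_p^p\le\|T\|^{p-q}\,\|T\|_q^q\,.
\end{equation}
For $f\in C^2((0,1))$, extended by zero, and $0<\tau<1$ we set
\[ [f]_\tau=\max_{k=0,1,2}\,\sup_{0<t<1}\big(t(1-t)\big)^{k-\tau}|f^{(k)}(t)|\,. \]
The next result is~\cite[Theorems~2.4 and~2.10]{Sob}, applied after separating the points $0$ and $1$ by a partition of unity.

\begin{Thm}[Sobolev]\label{sob}
Let $0<p<\tau<1$, $0\le A\le1$, and let $P$ be an orthogonal projection. Then $\|D(A,P;f)\|_1\le C_{p,\tau}\,[f]_\tau\,\|PAQ\|_p^p$.
\end{Thm}

\begin{Lemma}\label{approx}
For $\tau<\min(\kappa,1)$, the function $\eta_\kappa$ is a limit in $[\cdot]_\tau$ of polynomials vanishing at $0$ and $1$. Moreover, $|\MM(f)|\lesssim[f]_\tau$.
\end{Lemma}
\begin{proof}
Differentiation shows that $[\eta_\kappa]_{\tau'}<\infty$ for $\tau<\tau'<\min(\kappa,1)$. Smoothly cutting off $\eta_\kappa$ within distance $\delta$ of the endpoints therefore causes an error $O(\delta^{\tau'-\tau})$ in $[\cdot]_\tau$. The resulting function is a $C^2$-limit of polynomials vanishing at the endpoints, and $[f]_\tau\lesssim\|f\|_{C^2}$ if $f(0)=f(1)=0$.

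Next, $0<B<1$ and $B(x)\le1/x$ for $x>0$, so that $0<\nu(y)\lesssim1+1/y$. As $|F_f(y)-e^{-y}F_f(0)|\lesssim[f]_\tau\min(y,e^{-\tau y})$, the second claim follows.
\end{proof}

For monomials $t^k$ with $k\ge2$, induction gives
\begin{equation}\label{tele}
D(A,P;t^k)=-\sum_{j=1}^{k-1}(PAP)^{k-1-j}\,(PAQ)\,(QA^jP)\,,
\end{equation}
with the convention $(PAP)^0=P$. Clearly $D(A,P;t)=0$. Finally, we need the following form of the formula of Kac~\cite{Kac} and Widom~\cite{W82}. Sums over $i+j=k$ run over $i,j\ge1$.

\begin{Lemma}\label{kac}
Let $A=a(-i\partial_x)$ on $L^2(\R)$ with a real Schwartz function $a$, and let $P=\chi_{\R_+}$. Then
\begin{equation}\label{kaceq}
\tr D(A,P;t^k)=-\frac k2\sum_{i+j=k}\frac1{ij}\,\tr\big(PA^iQA^jP\big)\,.
\end{equation}
\end{Lemma}
\begin{proof}
By~\cite[Theorem~1(a)]{W82}, for every polynomial $f$,
\begin{gather*}
\tr D(A,P;f)=\frac1{8\pi^2}\iint\frac{U(a(\xi_1),a(\xi_2);f)}{(\xi_1-\xi_2)^2}\,d\xi_1d\xi_2\,,\\
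U(s_1,s_2;f)=\int_0^1\frac{f((1-t)s_1+ts_2)-(1-t)f(s_1)-tf(s_2)}{t(1-t)}\,dt\,.
\end{gather*}
Differentiating in $s_2$, one checks that $U(s_1,s_2;\log(1-z\,\cdot))=\frac12\log^2\frac{1-zs_1}{1-zs_2}$ for small $z$. Comparing the coefficients of $z^k$ gives
\[ U(s_1,s_2;t^k)=-\frac k2\sum_{i+j=k}\frac{(s_1^i-s_2^i)(s_1^j-s_2^j)}{ij}\,. \]
By Plancherel's theorem, inserting $(s_1^i-s_2^i)(s_1^j-s_2^j)$ for $U$ in the double integral yields $\operatorname{Re}\tr(PA^iQA^jP)$. The imaginary parts cancel in~\eqref{kaceq} by symmetry.
\end{proof}

\section{The Regularized Density Operator}\label{secreg}
In this section we assume Condition~\ref{cond}.

\begin{Lemma}\label{local}
Let $E\ge1$, $0<p\le1$ and $W\subset\overline\Lambda$.
\begin{itemize}
\item[(i)] Suppose that $W$ is covered by $K$ balls of radius $c_1/E$ centered in $\overline\Lambda$. Then $\|\chi_W\,b(H/E)\|_p^p\lesssim K$, uniformly for Borel functions $b$ with given bounds on $\sup_x(1+|x|)^L|b(x)|$ for all $L$.
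\item[(ii)] If $\dist(W,W')\ge\delta$ with $0<\delta\le1$, then $\|\chi_W\,b(H/E)\,\chi_{W'}\|\lesssim(E\delta)^{-L}$ for every $L$, uniformly for $b$ in bounded subsets of $C_0^\infty(\R)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) In the rescaled coordinates $Ez$, the operator $H/E$ is uniformly elliptic with uniformly smooth coefficients. By the interior elliptic estimate, $(i+H/E)^{-L}$ followed by restriction to one of the balls maps $L^2$ boundedly to the Sobolev space of order $L$ on the rescaled ball. The embedding of that space into $L^2$ has singular values $O(k^{-L/d})$. Choose $L>d/p$, write $b(x)=(i+x)^{-L}\cdot(i+x)^Lb(x)$ and sum over the balls.

(ii) Initial data in $C_0^\infty$ supported near a point of $\overline\Lambda$ give rise, for a uniform time, to a smooth compactly supported solution of the symmetric hyperbolic system $i\partial_t\psi=H\psi$, with uniformly bounded propagation speed. This solution lies in the domain of $H$ and thus agrees with the unitary evolution. Hence $\chi_We^{itH}\chi_{W'}=0$ for $|t|\le c\delta$. In the representation
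\begin{equation}\label{fourier}
b(H/E)=\int\hat b(t)\,e^{itH/E}\,dt\,,
\end{equation}
only the times $|t|\ge cE\delta$ contribute, and $\hat b$ decays rapidly.
\end{proof}

We decompose $A$ dyadically. Choose $\zeta\in C_0^\infty((-2,-1/2))$ with $\sum_{i\in\mathbb Z}\zeta(2^{-i}\omega)=1$ for $\omega<0$. Then
\begin{equation}\label{dyadic}
A=b_0(H)+\sum_{E=1,2,4,\dots}e^{-\eps E/4}\,b_E(H/E)\,,\qquad b_E(x)=\zeta(x)\,e^{\eps E(x+1/4)}\,.
\end{equation}
The $b_E$ form a bounded subset of $C_0^\infty(\R)$, and the remainder $b_0$ is bounded and rapidly decaying, both uniformly in $\eps>0$. The power $A^j$ is again of the form~\eqref{A}, with $n^j$ and $j\eps$. Thus all estimates for $A$ also hold for its powers.

Let $P_\delta$ be the characteristic function of $\{x\in\Lambda:\dist(x,\partial\Lambda)>\delta\}$.

\begin{Prp}\label{schatten}
For $0<p\le1$,
\begin{equation}\label{S1}
\|PAQ\|_p^p\lesssim\begin{cases}\Ar\,\log(2+1/\eps)&\text{if }d=1\\ \Ar\,(1+\eps^{-2})&\text{if }d=3\,.\end{cases}
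\end{equation}
Moreover, if $d=3$ and $0<\delta\le1$, then
\begin{equation}\label{S2}
\|P_\delta AQ\|_1\lesssim\Ar\,\big(1+(\eps\delta)^{-1}\big)\,.
\end{equation}
\end{Prp}
\begin{proof}
By~\eqref{cover} and Lemma~\ref{local}(i), $\|Pb_0(H)\|_p^p\lesssim\Ar$. Fix $E$ and divide $\Lambda$ according to the distance from $\partial\Lambda$ into the layers
\[ (0,1/E]\,,\qquad(\delta',2\delta']\ \text{ with }\delta'=1/E,\,2/E,\dots,1/2\,,\qquad(1,\infty)\,. \]
To the last layer we assign $\delta'=1$. The first layer $W$ satisfies $\|\chi_Wb_E(H/E)\|_p^p\lesssim E^{d-1}\Ar$. For any other layer, \eqref{interp} with $q=p/2$ and both parts of Lemma~\ref{local} give
\[ \|\chi_W\,b_E(H/E)\,Q\|_p^p\lesssim(E\delta')^{-Lp/2}\,\delta'E^d\Ar\le(E\delta')^{-1}E^{d-1}\Ar\,, \]
where we chose $L\ge4/p$. Summing over the layers which meet the support of $P_\delta$, we obtain for $0\le\delta\le1$
\[ \|P_\delta AQ\|_p^p\lesssim\Ar+\Ar\sum_E\frac{E^{d-1}\,e^{-p\eps E/4}}{1+E\delta}\,. \]
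Both claims follow by summing over the dyadic $E$.
\end{proof}

By Theorem~\ref{sob}, the operator $D(A,P;\eta_\kappa)$ is thus trace class.

For monomials, the trace can be localized. By the elliptic estimate in Lemma~\ref{local} with $E=1/\eps\ge1$ and the Sobolev embedding, the map $\psi\mapsto(A\psi)(x)$ has norm $\lesssim\eps^{-d/2}$ for $x\in\overline\Lambda$. Let $K_x$ be its adjoint. For $k\ge2$ we have
\[ D(A,P;t^k)=PAYAP\qquad\text{with}\qquad Y=(PAP)^{k-2}-A^{k-2}\,. \]
Therefore, for relatively compact $W\subset\Lambda$,
\begin{equation}\label{density}
\tr\big(D(A,P;t^k)\chi_W\big)=\int_W\Theta(x)\,dx\,,\qquad\Theta(x):=\tr(K_x^*YK_x)\,,\qquad|\Theta|\lesssim\eps^{-d}\,.
\end{equation}

\section{Trace of the Limiting Operator}\label{seclim}
The limiting problem is
\[ H_0=-i\alpha^j\partial_j\ \text{ on }L^2(\R^3,\C^4)\,,\qquad A_0=g(H_0)\,,\qquad P_0=\chi_{\{z_1>0\}}\,, \]
where $g(x)=e^x\chi_{(-\infty,0)}(x)$. Its density~\eqref{density} is a continuous function $\Theta_0(s)$ of $s=z_1\ge0$.

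\begin{Prp}\label{limit}
For every $k\ge2$, the function $\Theta_0$ is integrable and $\int_0^\infty\Theta_0(s)\,ds=\MM(t^k)$.
\end{Prp}

We begin by reducing the matrix-valued symbol to a scalar one.

\begin{Lemma}\label{front}
Let $\mu>0$. There is a unitary operator $T:L^2(\R,\C^2)\to L^2(\R)$ which intertwines the projections $\chi_{\R_+}$ and transforms $-i\sigma_3\partial_x+\mu\sigma_1$ into the Fourier multiplier $\omega(\xi)=\frac12(\xi+\mu^2/\xi)$.
\end{Lemma}
\begin{proof}
Set $\phi(\xi)=\frac12(\xi-\mu^2/\xi)$ and define, in momentum space,
\[ (T\psi)(\xi)=\frac1{\sqrt2}\Big(\psi_1(\phi(\xi))+\frac\mu\xi\,\psi_2(\phi(\xi))\Big)\,. \]
The function $\phi$ maps each of the two half-lines bijectively to $\R$, with $\phi'=(\xi^2+\mu^2)/(2\xi^2)$. The vector $(\xi,\mu)$ is an eigenvector of $\phi(\xi)\sigma_3+\mu\sigma_1$ with eigenvalue $\omega(\xi)$. The two preimages of a given momentum have product $-\mu^2$, so their eigenvectors are orthogonal. This shows that $T$ is unitary and diagonalizes the operator as claimed.

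The ranges of $\chi_{\R_\pm}$ are the two Hardy spaces. They are spanned by the functions $\psi=v/(\,\cdot\,-z)$ with $v\in\C^2$ and $z$ in the upper or the lower half-plane. For these,
\[ (T\psi)(\xi)=\sqrt2\,\frac{\xi v_1+\mu v_2}{\xi^2-2z\xi-\mu^2}\,. \]
The poles solve $\phi(\xi)=z$. They lie in the same half-plane as $z$, because $\operatorname{Im}\phi(\xi)$ and $\operatorname{Im}\xi$ have the same sign. So $T$ maps each Hardy space into the corresponding one, and onto it by unitarity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{limit}]
\underline{First step: Reduction to quadratic traces.}
We take the Fourier transform in $(z_2,z_3)$, with dual variable $\mathbf p$. For $\mathbf p\ne0$, the fiber of $H_0$ is equivalent, by a constant matrix, to two copies of the operator in Lemma~\ref{front} with $\mu=|\mathbf p|$. Since $g\circ\omega$ is a Schwartz function, \eqref{kaceq} holds for the fiber $A_{\mathbf p}$ of $A_0$.

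The convolution kernel of $A_0^j=\frac12(1-H_0/|H_0|)\,e^{-j|H_0|}$ is
\[ G_j(z)=\frac{j-\mathrm{i}\,\alpha\cdot z}{2\pi^2(j^2+|z|^2)^2}\,. \]
Hence Plancherel's theorem gives
\begin{align*}
I_{ij}&:=\int\tr\big(PA_{\mathbf p}^iQA_{\mathbf p}^jP\big)\,\frac{d\mathbf p}{(2\pi)^2}=\int_{z_1>0}z_1\tr\big(G_iG_j^*\big)\,dz\\
&=\frac1{\pi^3}\int_0^\infty\frac{r^3\,(ij+r^2)\,dr}{(i^2+r^2)^2(j^2+r^2)^2}=\frac1{2\pi^3(i+j)^2}\Big(1+\frac{2ij}{i+j}\,\frac{\log(j/i)}{j-i}\Big)\,.
\end{align*}
For $i=j$, the last quotient is understood as $1/i$.

The density $\Theta_0$ is the integral of the fiber densities with respect to $d\mathbf p/(2\pi)^2$. The $L^1$-norm of a fiber density is at most $\|D(A_{\mathbf p},P;t^k)\|_1$. This is integrable in $\mathbf p$ by~\eqref{tele}, the Schwarz inequality and $I_{jj}<\infty$. So $\Theta_0$ is integrable, and Fubini's theorem yields
\begin{equation}\label{moments}
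\int_0^\infty\Theta_0\,ds=-\frac k2\sum_{i+j=k}\frac{I_{ij}}{ij}=-\frac1{2\pi^3k^2}\Big(\sum_{i=1}^{k-1}\frac1i+T_k\Big)\,,\quad T_k:=\sum_{i+j=k}\frac{\log(j/i)}{j-i}\,.
\end{equation}

\underline{Second step: Identification with~\eqref{M}.}
For $f=t^k$ we have $F_f(y)=e^{-ky}/k^2$. It therefore remains to show that
\begin{equation}\label{laplace}
\int_0^\infty\nu(y)\,\big(e^{-y}-e^{-ky}\big)\,dy=\sum_{i=1}^{k-1}\frac1i+T_k\,.
\end{equation}
The first summand of $\nu$ produces the harmonic sum. Let $\nu_2$ be the second summand and $\Psi$ the digamma function. Writing $\frac{\log(j/i)}{j-i}=\int_0^\infty\frac{dx}{(i+x)(j+x)}$ and using partial fractions, we get
\[ T_k=2\int_0^\infty\frac{\Psi(k+x)-\Psi(1+x)}{2x+k}\,dx\,. \]
Binet's formula reads $\int_0^\infty B(y)e^{-xy}\,dy=\Psi(1+x)-\log x$. Together with $B(-y)=1-B(y)$, it gives for $x=k/|v|$
\[ |v|\int_0^\infty B(yv)\,e^{-ky}\,dy=\begin{cases}\Psi(1+x)-\log x&\text{if }v>0\\ \log x-\Psi(x)&\text{if }v<0\,.\end{cases} \]
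We integrate against $2\,dv/(|v|(2+v))$, use $x$ as the integration variable, and shift it by $k$ in the part $v<0$. This gives
\[ \int_0^\infty\nu_2(y)\,e^{-ky}\,dy=2\int_0^\infty\frac{\log(1+k/x)}{2x+k}\,dx-T_k\qquad(k\ge1)\,. \]
By scaling, the integral on the right is independent of $k$. Since $T_1=0$, \eqref{laplace} follows.
\end{proof}

\section{Estimating the Error Terms}\label{secerr}
Now let $d=3$. We first compare the density with $\Theta_0$ at distances of order $\eps$ from the boundary.

\begin{Lemma}\label{blowup}
Consider a sequence of data $(X_l,H_l,\Lambda_l)$ satisfying Condition~\ref{cond} with the same constants. Let $\eps_l\to0$, $0\le s_l\to s$, and $y_l\in\partial\Lambda_l$ with $|\beta(y_l)|\to0$. Let $x_l\in\overline{\Lambda_l}$ be the point with normal coordinates $(y_l,\eps_ls_l)$. Then $\eps_l^3\,\Theta_l(x_l)\to\Theta_0(s)$.
\end{Lemma}
\begin{proof}
Using the chart and trivialization at $y_l$, define $J_l:L^2(\R^3,\C^4)\to L^2(X_l)$ by $(J_l\psi)(z)=\eps_l^{-3/2}\psi(z/\eps_l)$ for $|z|<c_0$, and by zero elsewhere. Then $\|J_l\|\le1$ and $J_l^*J_l\to1$ strongly. For uniformly bounded operators, we write $T_l\rightsquigarrow T$ if $\|T_lJ_l\psi-J_lT\psi\|\to0$ for all $\psi$. This convergence is preserved by sums and products. By Condition~\ref{cond}(a), $P_l\rightsquigarrow P_0$.

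For $\varphi\in C_0^\infty$, Condition~\ref{cond}(b) gives $\|\eps_lH_lJ_l\varphi-J_lH_0\varphi\|\to0$. As $(H_0\pm i)C_0^\infty$ is dense, we conclude that $(\eps_lH_l\pm i)^{-1}\rightsquigarrow(H_0\pm i)^{-1}$. By the Stone--Weierstrass theorem, $b(\eps_lH_l)\rightsquigarrow b(H_0)$ for all continuous $b$ vanishing at infinity.

Now $A_l=g_l(\eps_lH_l)$, where the functions $g_l(x)=n(x/\eps_l)e^{-|x|}$ are uniformly bounded and tend to $g$ locally uniformly on $\R\setminus\{0\}$. Thus $A_l\,b(\eps_lH_l)\rightsquigarrow A_0\,b(H_0)$ for $b\in C_0^\infty(\R\setminus\{0\})$. The vectors $b(H_0)\psi$ span a dense subspace, because zero is not an eigenvalue of $H_0$. Hence $A_l\rightsquigarrow A_0$, and so $Y_l\rightsquigarrow Y_0$.

It remains to consider $K_{x_l}$. The rescaled coordinates of $x_l$ tend to $z_*=(s,0,0)$, and $\det h(x_l)\to1$. By the elliptic estimate, the functions $J_l^*A_l\psi$ with $\|\psi\|\le1$ are uniformly bounded in $C^1$ near $z_*$. Let $\varphi_\delta$ be a mollifier of radius $\delta$ centered at $z_*$, and let $v\in\C^4$ be a unit vector. By duality,
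\[ \limsup_{l\to\infty}\big\|\eps_l^{3/2}K_{x_l}v-A_lJ_l(\varphi_\delta v)\big\|\lesssim\delta\,. \]
In the same way, $\|K_{z_*}v-A_0(\varphi_\delta v)\|\lesssim\delta$ in the limiting problem. Letting first $l\to\infty$ and then $\delta\to0$, we get $\|\eps_l^{3/2}K_{x_l}v-J_lK_{z_*}v\|\to0$. Together with $Y_l\rightsquigarrow Y_0$, this proves the claim.
\end{proof}

\begin{Thm}\label{abstract}
Let $\bar\beta=\Ar^{-1}\int_{\partial\Lambda}|\beta|_h\,dy$. Then
\[ \frac{\eps^2}{\Ar}\,S_\kappa(\eps,\Lambda)\longrightarrow\MM_\kappa\qquad\text{as }\eps+\bar\beta\to0\,, \]
uniformly for all data satisfying Condition~\ref{cond} with $d=3$ and given constants. Part~(c) of the condition may be replaced by the estimates~\eqref{S1} and~\eqref{S2} for $A$ and its powers.
\end{Thm}
\begin{proof}
\underline{First step: Monomials.} Let $D=D(A,P;t^k)$ with $k\ge2$, and fix $R\ge1$. We use that $\|T\|_2^2\le\|T\|_1$ for contractions. Then~\eqref{tele}, \eqref{S1} and~\eqref{S2} give, for small $\eps$,
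\[ \frac{\eps^2}{\Ar}\,\big|\tr(DP_{R\eps})\big|\le\frac{\eps^2}{\Ar}\sum_{j=1}^{k-1}\|PAQ\|_2\,\|QA^jP_{R\eps}\|_2\lesssim\big(\eps^2+R^{-1}\big)^{1/2}\,. \]
For the remaining boundary layer, \eqref{density} yields
\[ \frac{\eps^2}{\Ar}\,\tr\big(D(P-P_{R\eps})\big)=\frac1{\Ar}\int_{\partial\Lambda}\int_0^R\eps^3\,\Theta(y,\eps s)\,\big(1+O(\eps R)\big)\,ds\,dy\,. \]
Let $\delta>0$. Arguing by contradiction with Lemma~\ref{blowup}, we find $\delta'>0$ such that $|\eps^3\Theta(y,\eps s)-\Theta_0(s)|<\delta$ for all $s\in[0,R]$, whenever $\eps<\delta'$ and $|\beta(y)|<\delta'$. The set where $|\beta|\ge\delta'$ has area at most $\Ar\bar\beta/\delta'$, and on it we use $\eps^3|\Theta|\lesssim1$. So the last expression tends to $\int_0^R\Theta_0\,ds$. Letting $R\to\infty$ and applying Proposition~\ref{limit}, we obtain $\eps^2\Ar^{-1}\tr D\to\MM(t^k)$. For $k=1$ both sides vanish.

\underline{Second step: Entropy functions.} Choose $0<p<\tau<\min(\kappa,1)$, and let $f$ be a polynomial with $f(0)=f(1)=0$. By Theorem~\ref{sob}, \eqref{S1} and Lemma~\ref{approx}, for $\eps\le1$,
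\[ \frac{\eps^2}{\Ar}\,\big|\tr D(A,P;\eta_\kappa-f)\big|+\big|\MM(\eta_\kappa-f)\big|\lesssim[\eta_\kappa-f]_\tau\,. \]
The right side can be made arbitrarily small, and the first step applies to $f$.
\end{proof}

\section{Proof of the Main Results}\label{secproof}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Condition~\ref{cond} holds with $d=1$ and constants independent of $u_0$. Let $H'$ be the operator with $V=0$ and $A'=g(\eps H')$. For $A'$ the asymptotics is known for all $\kappa>0$, by~\cite[Corollary~5.10]{FL} or~\cite[Theorem~1.1]{FLMM} with $m=0$:
\[ \lim_{\eps\searrow0}\frac{\tr D(A',P;\eta_\kappa)}{\log(1/\eps)}=\frac{\kappa+1}{6\kappa}\,. \]
This trace is independent of $u_0$ by translation invariance.

We compare $A$ with $A'$ using~\eqref{dyadic}. Let $T_E=P\big(b_E(H/E)-b_E(H'/E)\big)$. By~\eqref{fourier} and Duhamel's formula, $\|T_E\|\lesssim1/E$. By Lemma~\ref{local}(i), $\|T_E\|_{1/2}^{1/2}\lesssim E$. So~\eqref{interp} gives $\|T_E\|_2\lesssim E^{-1/4}$, which is summable over the dyadic $E$. The terms $Pb_0$ are bounded in Hilbert--Schmidt norm separately. The same applies to the powers, and thus
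\[ \big\|P\big(A^j-(A')^j\big)\big\|_2\lesssim1\,. \]
In~\eqref{tele} we replace $A$ by $A'$, one factor at a time. Each resulting term contains one such difference and at least one off-diagonal factor, whose Hilbert--Schmidt norm is $\lesssim\sqrt{\log(1/\eps)}$ by~\eqref{S1}. All other factors are contractions. Combining this with Theorem~\ref{sob}, we get for every polynomial $f$ with $f(0)=f(1)=0$ and $\eps\le1/2$
\[ \big|\tr D(A,P;\eta_\kappa)-\tr D(A',P;\eta_\kappa)\big|\le C\,[\eta_\kappa-f]_\tau\log(1/\eps)+C_f\sqrt{\log(1/\eps)}\,, \]
uniformly in $u_0$. Lemma~\ref{approx} gives the first claim.

For the second claim, fix $\eps$ and translate $\mathcal K$ to $(-\rho,0)$. As $u_0\to-\infty$, the translated Hamiltonians tend to $H'$ in the strong resolvent sense. Zero is not an eigenvalue of $H'$, so $A^j\to(A')^j$ strongly. By the elliptic estimate, the operators $P(A^j-(A')^j)$ map the unit ball into a fixed compact set. Their adjoints tend to zero strongly, so they tend to zero in norm. They are bounded in trace norm by Lemma~\ref{local}(i), and hence tend to zero in Hilbert--Schmidt norm by~\eqref{interp}. By~\eqref{tele}, the traces converge for polynomials. We pass to $\eta_\kappa$ as before.
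\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Finiteness of $\MM_\kappa$ is contained in Lemma~\ref{approx}, and positivity is Proposition~\ref{pos}.

(i) Around a point $(u_1,y)\in\R\times S^2$ we use the chart
\[ (z_1,z')\longmapsto\big(u_1\pm z_1,\ \exp_y(w(u_1)z')\big)\,, \]
where $\exp$ is the exponential map of the unit sphere. By the bounds following~\eqref{schw}, Condition~\ref{cond}(a) holds uniformly in $u_0$. Choosing the Gram--Schmidt frame in~\eqref{H} gives~(b) with $\beta=0$. Part~(c) holds because $w$ varies by a bounded factor on intervals of length $\rho$. The $h$-area of the sphere at $u$ is $4\pi/w^2=\Ar(u)$. Now apply Theorem~\ref{abstract}.

(ii) Parts (a) and (b) hold as before, so it suffices to prove~\eqref{S1} and~\eqref{S2} for $\eps\le1$. Let $u_0\le u_*$, and fix $u_1\ge u_*+2$ such that $N\ge3/4$ for $u\ge u_1-1$. On $(-\infty,u_1+1]$, the function $\Ar(u)$ is comparable to $e^{-u/2M}$. Hence $\Ar(u_0)\gtrsim1$, and the region $\{u_0<u<u_1+1\}$ has volume $\lesssim\Ar(u_0)$. The proof of Proposition~\ref{schatten} applies to this part of $\Lambda$. It remains to show that
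\begin{equation}\label{far}
\sum_{l\ge1}\|\chi_{W_l}AQ\|_p^p\lesssim1\,,\qquad W_l=\{u_1+l\le u<u_1+l+1\}\,.
\end{equation}

The shell $W_l$ is covered by $\lesssim l^2E^3$ balls of radius $c_1/E$. The propagation speed of $H$ is one for all times. So~\eqref{fourier} gives $\|\chi_{W_l}b(H/E)Q\|\lesssim(El)^{-L}$ for $b$ in bounded subsets of $C_0^\infty$. By~\eqref{interp} and Lemma~\ref{local}(i),
\[ \|\chi_{W_l}b(H/E)Q\|_p^p\lesssim(El)^{-Lp/2}\,l^2E^3\,, \]
which is summable in $l$ and $E$ for large $L$. This takes care of the functions $b_E$. Choose $\zeta_0\in C_0^\infty((-m/2,m/2))$ equal to one near zero. For the vacuum, the functions $(1-\zeta_0)b_0$ are bounded in $C_0^\infty$, so they are covered as well.

For the last term $\zeta_0b_0$, the same interpolation applies once we know that $\|\chi_{W_l}\zeta_0(H)\|\lesssim l^{-L}$. Write $H=H_h+mN\gamma^0$, where the massless Hamiltonian $H_h$ anticommutes with $\gamma^0$. Let $\tilde H=H_h+m\tilde N\gamma^0$, where $\tilde N$ is smooth, takes values in $[3/4,1]$ and equals $N$ for $u\ge u_1$. Since $(H_h+m\gamma^0)^2\ge m^2$, the operator $\tilde H$ has no spectrum in $(-3m/4,3m/4)$. Thus $\zeta_0(\tilde H)=0$. Finite propagation speed gives $e^{itH}\chi_{W_l}=e^{it\tilde H}\chi_{W_l}$ for $|t|\le l$. Applying~\eqref{fourier} to $\zeta_0(H)-\zeta_0(\tilde H)$, we obtain the required bound and hence~\eqref{far}.
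\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(i) Condition~\ref{cond} holds by compactness. We have $\beta=0$ and $\Ar=\int_{\partial\Lambda}N^{-2}d\mu$.

(ii) In Gaussian coordinates near $\mathcal S$, the spatial metric is $d\ell^2+q_\ell$, with a smooth family of metrics $q_\ell$ on $\mathcal S$. Around a point $(\ell_0,y)$ with lapse $N_0$ we use the chart
\[ (z_1,z')\longmapsto\big(\ell_0\pm N_0z_1,\ \exp_y(N_0z')\big)\,, \]
where $\exp$ refers to $q_{\ell_0}$. The function $N/\ell$ is smooth and positive up to $\mathcal S$. Therefore, on a small ball of fixed radius, $N/N_0$ and its inverse are bounded with all derivatives. This gives Condition~\ref{cond}(a); the ball around a boundary point misses the other boundary component because $\ell_2\ge2\ell_1$.

In the chart, the components of $\beta$ and their derivatives are $O(\ell_0)$, while $mN$ and the potential are bounded with all derivatives. For small $\ell_*$ we have $|\beta|_h\le1/2$, and~(b) follows from~\eqref{H}. Finally,
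\[ \Ar=\frac{|\mathcal S|}{g_0^2}\big(\ell_1^{-2}+\ell_2^{-2}\big)\big(1+O(\ell_1)\big)\,,\qquad\vol_h(\Lambda)\lesssim\int_{\ell_1}^\infty\frac{d\ell}{\ell^3}\lesssim\Ar\,,\qquad\bar\beta\lesssim\ell_1\,. \]
So Theorem~\ref{abstract} applies.

For the Kerr--Newman metric in Boyer--Lindquist coordinates, set $\Delta=(r-r_+)(r-r_-)$, $\Sigma=r^2+a^2\cos^2\vartheta$ and $\Xi=(r^2+a^2)^2-a^2\Delta\sin^2\vartheta$. Then
\[ N^2=\frac{\Sigma\Delta}{\Xi}\,,\qquad N^2h=\Sigma\Big(\frac{dr^2}\Delta+d\vartheta^2\Big)+\frac{\Xi}{\Sigma}\sin^2\vartheta\,d\varphi^2\,. \]
The shift is $-\Omega\,\partial_\varphi$ with $\Omega=a(r^2+a^2-\Delta)/\Xi$, and $\Omega$ takes a constant value $\Omega_+$ at $r=r_+$. Passing to the co-rotating angle $\varphi-\Omega_+t$ changes the shift to $(\Omega_+-\Omega)\partial_\varphi=O(r-r_+)$. If $r_+>r_-$, then $N$, $N^2h$, $\beta$ and the potential are smooth in the coordinate $\sqrt{r-r_+}$. Thus $r=r_+$ is a non-degenerate horizon, with $g_0=(r_+-r_-)/(2(r_+^2+a^2))$.
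\end{proof}

\section{Conclusions and Outlook}\label{secout}
The frequency regularization alone makes the entanglement entropy finite. A single mode contributes a logarithm, whereas all modes together give a strict area law. Its coefficient does not depend on the mass of the field, on the temperature or on the black hole. It is tied to the exponential regularization, and we make no claim about the Bekenstein--Hawking factor $1/4$.

Some questions remain open. We determine only the leading terms. The unbounded region in Theorem~\ref{thm2}(ii) is treated only for the massive vacuum, since our low-energy estimate uses the mass gap at infinity. For rotating black holes, frequency refers to the generator of the horizon. The Hamiltonian of an observer at infinity is not elliptic in the ergoregion, and our estimates do not apply to it.

\appendix
\section{Positivity of the Coefficient}\label{app}
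\begin{Prp}\label{pos}
$\MM_\kappa>0$ for every $\kappa>0$.
\end{Prp}
\begin{proof}
Write $\eta=\eta_\kappa$ and $v(y)=e^y\eta(e^{-y})$. Then $2\pi^3\MM_\kappa=\int_0^\infty\nu\,\Gamma\,dy$, where
\[ \Gamma(y)=e^{-y}\big(G(y)-G(0)\big)\,,\qquad G(y)=\int_0^\infty ze^{-z}\,v(y+z)\,dz\,. \]
Note that $v'(y)=(\eta(t)-t\eta'(t))/t$ at $t=e^{-y}$. For $\kappa\ne1$, a direct computation shows that $\eta''(t)$ has the same sign as
\begin{equation}\label{sign}
\frac{\cosh((\kappa-1)s)-(\kappa-1)\cosh s-\kappa}{\kappa-1}\,,\qquad s=\log\frac{1-t}t\,.
\end{equation}
For $\kappa\le2$ this is negative, and $\eta_1''<0$ as well (cf.~\cite[Lemma~3.1]{LSS2}). So $v$ and $G$ are strictly increasing, $\Gamma>0$, and the claim follows from $\nu>0$. From now on let $\kappa>2$.

\underline{First step: $\nu$ is decreasing.}
This is clear for the first summand in~\eqref{nu}. The function $c(x)=-x^2B'(x)=1-(x/2)^2/\sinh^2(x/2)$ is even, increasing in $|x|$ and $O(x^2)$ at zero. Combining the contributions of $\pm v$ for $0<v<1$, we find that the derivative of the second summand is
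\[ -\frac2{y^2}\bigg(\int_1^\infty\frac{c(yv)}{v(2+v)}\,dv-\int_0^1\frac{2\,c(yv)}{4-v^2}\,dv\bigg)\,. \]
The weights $1/(v(2+v))$ on $(1,\infty)$ and $2/(4-v^2)$ on $(0,1)$ both have mass $\frac12\log3$. Comparing $c(yv)$ with $c(y)$ shows that the bracket is non-negative.

\underline{Second step: $\Gamma$ changes sign at most once, from positive to negative.}
The expression~\eqref{sign} increases strictly in $|s|$ from a negative value to $+\infty$. So on $(0,1/2)$, $\eta''$ is first positive and then negative. The function $\eta-t\eta'$ vanishes at $t=0$, has derivative $-t\eta''$ and is positive on $[1/2,1]$. Hence there is $y_0>0$ with $v'>0$ on $(0,y_0)$ and $v'<0$ on $(y_0,\infty)$. Now
\[ e^{-y}G'(y)=\int_y^\infty(z-y)\,e^{-z}\,v'(z)\,dz \]
is negative on $[y_0,\infty)$ and convex on $[0,y_0]$. Thus $G$ is either decreasing, or first increasing and then decreasing. This proves the assertion.

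In view of these two steps, it suffices to show that $\int_0^\infty\Gamma\,dy>0$. Indeed, then either $\Gamma\ge0$, or $\Gamma$ changes sign at some $y_1>0$ and $\int\nu\,\Gamma\ge\nu(y_1)\int\Gamma>0$. By Fubini's theorem,
\[ 2\int_0^\infty\Gamma\,dy=\Phi(\eta)\,,\qquad\Phi(f):=\int_0^\infty(y^2-2y)\,f(e^{-y})\,dy\,. \]

\underline{Third step: $\Phi(\eta)>0$.}
Let $L=\log2$, $\eta_\infty(t)=-\log\max(t,1-t)$ and $x=\min(t,1-t)/\max(t,1-t)$. Then
\[ \frac{\kappa-1}\kappa\,\eta=\eta_\infty-f_\kappa\,,\qquad f_\kappa(t)=\frac1\kappa\log(1+x^\kappa)\ge0\,. \]
On $(0,1/2)$ we have $t=x/(1+x)$. Using $\log(1+x^\kappa)\le x^\kappa\le x$, we get
\[ x\frac d{dx}\log\frac{f_\kappa}{t^2}=\frac{\kappa x^\kappa}{(1+x^\kappa)\log(1+x^\kappa)}-\frac2{1+x}\ge\frac{\kappa-2}{1+x}>0\,. \]
So $e^{2y}f_\kappa(e^{-y})$ is decreasing for $y>L$. Since $2y-y^2$ is positive on $(0,2)$ and negative afterward,
\[ -\Phi(f_\kappa)\ge e^4f_\kappa(e^{-2})\int_L^\infty(2y-y^2)\,e^{-2y}\,dy=e^4f_\kappa(e^{-2})\,\frac{1+2L-2L^2}{16}>0\,. \]
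Finally, expanding $-\log(1-e^{-y})$ for $y>L$ gives
\[ \Phi(\eta_\infty)=\Big(\frac{L^4}4-\frac{2L^3}3\Big)+\sum_{k=1}^\infty2^{-k}\Big(\frac{L^2-2L}{k^2}+\frac{2L-2}{k^3}+\frac2{k^4}\Big)\,. \]
With $L=0.693147\ldots$, the first bracket exceeds $-0.165$. The terms $k=1,2,3$ exceed $0.240$, $-0.045$ and $-0.013$, respectively. The remaining terms add up to at least $-\frac18\big(\frac{2L-L^2}{16}+\frac{2-2L}{64}\big)>-0.009$. Hence $\Phi(\eta_\infty)>0.008$, and so $\Phi(\eta)>0$.
\end{proof}

\end{document}
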